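\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\len}{\mathcal{H}^1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Div}{div}

\title{On maximal distance minimizers for a disc and other convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A maximal distance minimizer for a compact set $M$ and a number $r>0$ is a shortest connected set whose closed $r$-neighbourhood contains $M$. For a planar convex body its length is $|M|/(2r)$ to leading order as $r\to0$. We prove that the remainder is $O(r)$ if $M$ is a disc or a stadium, and that it stays between two positive constants for every other convex body.

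We also describe the shape of all minimizers for a disc of radius $R\gg r$. Apart from a small central disc and a set of length $O(r)$, a minimizer consists of a bounded number of spirals. The number of turns of one of them is of order $R/r$.
\end{abstract}

\section{Introduction}

Let $M\subset\R^2$ be compact, let $r>0$, and put
\[
\F_M(\Sigma):=\max_{y\in M}\dist(y,\Sigma).
\]
A \emph{minimizer} is a compact connected set $\Sigma$ of least length $\len(\Sigma)$ among those with $\F_M(\Sigma)\le r$. We denote its length by $L_M(r)$.

Minimizers exist and have no loops~\cite{MPS,PS}. Gordeev and Teplitskaya~\cite{GT} proved that a planar minimizer is a finite union of simple curves, with finitely many branching points and three branches at each of them. Much less is known about the global shape. It has been found for a circle of radius greater than $4.98r$~\cite{CT18}, for the boundary of a rectangle when $r$ is small~\cite{CGST}, and for some sets constructed from a prescribed answer (see the survey~\cite{CT}). The disc is on Teplitskaya's list of open problems~\cite{T}, where it is noted that nothing is known about this case beyond general regularity.

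For general $M$, the length $L_M(r)$ is estimated up to multiplicative constants in~\cite{AGN}; see also~\cite{ACMN}. For a convex body (a compact convex set with interior points) the leading term is easy to find. Every compact connected set $S$ satisfies the tube inequality (see~\cite{MT,Ti})
\begin{equation}\label{tube}
|\overline{B_r(S)}|\le 2r\len(S)+\pi r^2,
\end{equation}
where $B_r(S)$ is the $r$-neighbourhood of $S$ and $|\cdot|$ is area. On the other hand, $\partial M$ together with parallel chords at spacing $2r$ is an admissible set. Averaging over the position of the chords, we get
\begin{equation}\label{trivial}
-\frac{\pi r}{2}\le L_M(r)-\frac{|M|}{2r}\le \Per M .
\end{equation}

For a disc of radius $R$, the usual candidates exceed $|M|/(2r)$ by an amount of order $R$. Concentric circles have to be joined to each other, and an Archimedean spiral does not fit the boundary. Our first theorem shows that this loss can be avoided, and finds all convex bodies for which it can. A \emph{stadium} is a closed neighbourhood $\overline{B_R([AB])}$ of a segment.

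\begin{theorem}\label{main1}
Let $M\subset\R^2$ be a convex body.
\begin{enumerate}
\item If $M$ is a disc or a stadium, then $L_M(r)=|M|/(2r)+O(r)$ as $r\to0$. For a disc of radius $R\ge r$,
\[
\frac{\pi R^2}{2r}-\frac{\pi r}{2}\le L_M(r)\le\frac{\pi R^2}{2r}+Cr
\]
with an absolute constant $C$.
\item Otherwise there is $\kappa=\kappa(M)>0$ such that, for all sufficiently small $r$,
\[
\frac{|M|}{2r}+\kappa\le L_M(r)\le\frac{|M|}{2r}+\Per M.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Combine~\eqref{trivial} with Propositions~\ref{upper} and~\ref{rigid}.
\end{proof}

The second theorem describes the minimizers for a disc. Let $\tau(z):=z^\perp/|z|$ be the counterclockwise unit tangent to the circle through $z$ centered at the origin.

\begin{definition}
A simple arc $\gamma\colon[0,l]\to\R^2\setminus\{0\}$, parametrized by length, is an $\varepsilon$-spiral if
\[
|\gamma(s+r)-\gamma(s)-r\,\tau(\gamma(s))|\le\varepsilon r\qquad\text{for all } s\in[0,l-r].
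\]
\end{definition}

\begin{theorem}\label{main2}
For every $\varepsilon>0$ there is $N=N(\varepsilon)$ with the following property. Let $R\ge Nr$ and let $\Sigma$ be a minimizer for the disc $\overline{B_R(0)}$. Then $\Sigma$ contains at most $N$ $\varepsilon$-spirals which cover $\Sigma\setminus B_{\varepsilon R}(0)$ up to a set of length at most $Nr$.

Moreover, there is an absolute constant $\kappa>0$ such that, for large $R/r$, every minimizer contains a simple arc making at least $\kappa R/r$ full turns around the center.
\end{theorem}

Here $N$ does not depend on $R/r$, while $\Sigma$ has length about $\pi R^2/(2r)$. We do not find the minimizer exactly. In particular, we do not know whether it is a single arc, or whether the remainder in the second part of Theorem~\ref{main1} has a limit.

The proofs treat a nearly optimal set as a pattern of stripes, and use ideas from the theory of the eikonal equation. The vector fields $\Phi_h$ below are the entropies of~\cite{JK,DKMO}, in the even form used by Goldman, Merlet, Pegon and Serfaty~\cite{GMPS} for unoriented stripes. For continuum models, the special role of discs and tubular domains was found by Jabin, Otto and Perthame~\cite{JOP} and by Peletier and Veneroni~\cite{PV}; see~\cite{LM} for stability estimates. Our competitor imitates the dislocations~\cite{BM} and the zigzag undulations of smectic liquid crystals. The link to the covering problem, which has no gradient term, is the main new point. It consists of an inequality for a single triangle (Lemma~\ref{triangle}) and a discrete flux which is exactly conserved on every triangle inscribed in a unit circle (Lemma~\ref{fields}).

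Subsection~\ref{del} recalls standard facts on Delaunay triangulations, and Section~\ref{not} fixes notation. Theorem~\ref{main1} is proved in Section~\ref{res}. The tools of Subsection~\ref{tech} are used again in Section~\ref{disc}, where Theorem~\ref{main2} is proved.

\subsection{Delaunay triangulations}\label{del}

Let $X\subset\R^2$ be a finite set not contained in a line. A \emph{Delaunay triangulation} is a triangulation of $\conv X$ with vertex set $X$ in which no open circumdisc contains a point of $X$. It always exists and has the following properties.
\begin{enumerate}
\item[(D1)] It contains every edge of a minimum spanning tree of $X$.
\item[(D2)] Given a spanning tree made of its edges, one can assign to every triangle one of its sides so as to obtain a bijection onto the edges outside the tree. (Root the dual tree at the outer face.)
\item[(D3)] Suppose that for each boundary edge $e$ the closed disc with diameter $e$ contains no third point of $X$. Then all circumcenters lie in $\conv X$ (see~\cite{Ru}).
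\end{enumerate}
To check (D3), suppose that a segment from an interior point of a triangle to its circumcenter leaves $\conv X$ through an edge $e$. The part of the circumdisc on the inner side of $e$ then lies in the disc with diameter $e$. This part contains the triangle, which is a contradiction.

\section{Notation and definitions}\label{not}

\begin{itemize}
\item We identify $\R^2$ with $\mathbb C$. The vector $z^\perp$ is $z$ rotated by $\pi/2$, and $u\wedge v:=u^\perp\cdot v$. The distance between points $p,q$ is $|pq|$.
\item The notations $f\lesssim g$ and $f=O(g)$ mean $|f|\le Cg$. Constants are absolute unless we say otherwise.
\item A \emph{finite tree} is a connected union of finitely many rectifiable simple arcs which has no loops and has finitely many branching points. By~\cite{GT}, a planar minimizer is a finite tree with three branches at every branching point.
\item For a triangle $T$ with sides $a\le b\le c$, we denote by $\rho(T)$ its circumradius and by $\theta_T\in\R/\pi\Z$ the direction of a longest side.
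\end{itemize}

\begin{definition}
The defect of a triangle $T$ with $\rho(T)\le1$ is $\omega(T):=2-c+a^2$.
\end{definition}

Note that $1-\rho\le\omega/2\le3$. A triangle with small defect is a thin needle along a diameter of an almost unit circle.

\begin{remark}\label{inside}
The nearest point projection onto a convex body $M$ increases neither length nor $\F_M$. So some minimizer lies in $M$. If $M$ is a disc of radius $R>r$, the projection strictly shortens every admissible set not contained in $M$, so every minimizer lies in $M$.
\end{remark}

\begin{definition}
The waste of a compact connected set $S$ is $W(S):=2\len(S)+\pi-|\overline{B_1(S)}|$.
\end{definition}

By~\eqref{tube}, $W(S)\ge0$.

\begin{lemma}\label{waste}
Let $\Sigma$ be a finite tree.
\begin{enumerate}
\item If $S_1,\dots,S_k$ are subtrees, any two of which share at most one point, then $\sum_j W(S_j)\le W(\Sigma)$.
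\item $2\len(\Sigma\cap\overline{B_t(z)})\le W(\Sigma)+\pi(t+1)^2$ for all $z$ and $t$.
\item $W(\Sigma)\ge2\len(\Sigma)-\Per(\conv\Sigma)-|\conv\Sigma|$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $S$ meets a set $Y$, then the two $1$-neighbourhoods share a unit disc. Hence
\[
|\overline{B_1(Y\cup S)}|\le|\overline{B_1(Y)}|+2\len(S)-W(S).
\]
For item 1, add to the family the closures of the components of $\Sigma\setminus\bigcup S_j$, and attach the pieces one at a time. For item 2, start from $Y=\overline{B_t(z)}$ and attach the closures of the components of $\Sigma\setminus Y$. Item 3 follows from Steiner's formula for $\conv\Sigma$.
\end{proof}

\section{Results for convex bodies}\label{res}

\subsection{A competitor for discs and stadiums}

\begin{proposition}\label{upper}
Let $M=\overline{B_R([AB])}$, $|AB|=w\ge0$ and $r\le R$. Then
\[
L_M(r)\le\frac{|M|}{2r}+C\Big(1+\frac wR\Big)r .
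\]
\end{proposition}
\begin{proof}
Let $r=1$. A large absolute constant $K$ will be fixed in Step 3. By~\eqref{trivial} we may assume $R\ge100K$.

\medskip\noindent\emph{Step 1. A phase function.}
Write $z=(x,y)$ and let $A=(0,0)$, $B=(w,0)$, $P=(-R,0)$. Let $s(z):=R-\dist(z,[AB])$. Choose $d\in[0,2)$ so that $R-d$ is an even integer. Define $\alpha\in(0,\pi/2)$ by $1-\cos\alpha=20/R$, put $p:=4/\sin\alpha\asymp\sqrt R$, and let
\[
\psi:=s\cos\alpha+\dist(x,p\Z)\sin\alpha+5 .
\]
Then $\psi\ge s$ where $s\le R/4$, and $\psi\le s-2$ where $s\ge R/2$. On $M$ define
\[
\varphi:=\begin{cases}
\min\{s,\ |zP|-2\}, & x<0,\ y>0,\\
\max\{\min(s,\psi),\ s-d,\ R-|zA|,\ R-|zB|\}, & 0<x<w,\\
s, & \text{otherwise.}
\end{cases}
\]
The first line turns the level curves into a spiral. The second, which is absent for a disc, makes an integer number of layers fit across the stadium.

We have $s-2\le\varphi\le s$. On each of finitely many pieces, $\varphi$ is either affine or equal to a constant plus or minus the distance to a point. Also $|\nabla\varphi|=1$, so gradient lines are straight within each piece. The function $\varphi$ is continuous except on $\{0\}\times[0,2]$ and on the \emph{cut} $[PA]$. The cut is a gradient line, and across it $\varphi$ jumps by $2$ while $\nabla\varphi$ is continuous. A point outside these two segments and $[AB]$ near which $\varphi$ is not $C^1$ will be called a \emph{kink}.

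Put $\theta_t:=(1+\min(t,R-t))^{-1/2}$. Put $n_t:=1+w/\sqrt R$ if $R/5\le t\le3R/5$, and $n_t:=1$ otherwise. Then
\begin{equation}\label{summable}
\sum_{t\in\Z\cap[0,R]}n_t\theta_t^3+\int_0^Rn_t\theta_t^3\,dt\lesssim1+\frac wR .
\end{equation}
For $K\le t\le R-K$ we claim the following.
\begin{enumerate}
\item[(i)] $|\nabla\varphi-\nabla s|\lesssim\theta_t$ where $|\varphi-t|\le6$. Consequently, $\nabla\varphi$ varies by $O(\theta_t)$ in each disc of radius $3$ whose center satisfies $|\varphi-t|\le1$.
\item[(ii)] The kinks with $|\varphi-t|\le1$ form $O(n_t)$ arcs, at distance greater than $3$ from the cut. Each arc bisects the angle between the two adjacent gradients.
\end{enumerate}
Indeed, where $\varphi=|zP|-2$ we have $|zP|+|zA|\le R+2$. By the law of cosines, the angle $\vartheta$ between $\nabla\varphi$ and $\nabla s$ satisfies
\[
\sin^2\frac\vartheta2\le\frac{R+1}{|zP|\,|zA|}\lesssim\theta_t^2 .
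\]
The kinks of the first line lie on the ellipse $|zP|+|zA|=R+2$, on which Heron's formula gives $y^2=4(R+1)(|zP|-1)(|zA|-1)/R^2\gtrsim K$.

Where $\varphi=\psi$, the angle is $\alpha\lesssim R^{-1/2}$. This happens only for $R/4\le s\le R/2$, and gives $O(1)$ arcs of kinks per period $p$. Where $\varphi=R-|zA|$ and $0<x<w$, we have $|zA|\le|y|+2$. So there $1-\cos\vartheta\le2/|zA|\lesssim\theta_t^2$ and $x\lesssim p$, which gives $O(1)$ further arcs. The same holds for $B$. Finally, a curve along which two functions with distinct unit gradients agree bisects the angle between these gradients.

\medskip\noindent\emph{Step 2. The length of the level curves.}
Let $\Gamma_t$ be the closure of $\{\varphi=t\}\setminus[PA]$, and let $\ell(t)$ be its length. For $0<t<R-10$ it is a simple arc made of segments and circular arcs. It starts at the point of the cut with $s=t$, goes once around, and ends at the point of the cut with $s=t+2$. There $\Gamma_{t+2}$ starts.

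The curves $\Gamma_t$ move with unit normal speed, are orthogonal to the cut, and have total turning $2\pi$. The function $\ell$ is continuous and piecewise smooth. If $\vartheta_j$ are the signed exterior angles at the corners of $\Gamma_t$, then
\[
\ell'(t)=-2\pi-\sum_j\big(2\tan(\vartheta_j/2)-\vartheta_j\big)=-2\pi+O(n_t\theta_t^3),\qquad K\le t\le R-K.
\]
Also $\ell(t)=\Per M+O(1)$ for $0<t\le K+2$, and $\ell(t)=2w+O(1)$ for $R-K-2\le t<R-d$. Let $\Sigma_0$ be the union of the curves $\Gamma_t$ with odd $t\in(0,R-d)$. The midpoint rule is exact for linear functions. So~\eqref{summable} and the coarea formula give
\[
\len(\Sigma_0)\le\frac12\int_0^{R-d}\ell(t)\,dt+C\Big(1+\frac wR\Big)\le\frac{|M|}2+C\Big(1+\frac wR\Big).
\]

\medskip\noindent\emph{Step 3. Closing the gaps.}
It suffices to cover a dense subset of $M$. Let $\varphi(z)\in(0,R-d)$, and let $t$ be the odd integer nearest to $\varphi(z)$. Move from $z$ along $\pm\nabla\varphi(z)$ towards the level $t$. Unless we meet a kink or the segment $\{0\}\times[0,2]$, we reach $\Gamma_t$ within distance $1$.

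Suppose $K\le t\le R-K$, and write $\theta=\theta_t$. By (i), the slope of $\varphi$ along our line is $1-O(\theta^2)$. So in any case the line meets $\Gamma_t$ at a point $z^*$ with $|zz^*|\le1+O(\theta^2)$. Divide $\Gamma_t$ into subarcs of length between $\theta$ and $2\theta$. Mark a subarc if it contains a point $z^*$ such that $[zz^*]$ meets a kink. Each arc in (ii) has length $O(1)$ and direction within $O(\theta)$ of the gradient. Hence it accounts for $O(1)$ marked subarcs.

Let $I$ be a marked subarc. Take coordinates centered at the midpoint of its chord, with the first axis along the chord. By (i), all points $z$ with $z^*\in I$ lie in the rectangle
\[
[-C_1\theta,C_1\theta]\times[-1-C_1\theta^2,1+C_1\theta^2],
\]
where $C_1$ does not depend on $K$. Put $\Lambda:=C_1+(C_1+1)^2$ and fix $K$ so large that $\Lambda\theta^2\le1/4$. Replace $I$ by the polygonal chain with the same ends and the two intermediate vertices $(-\theta/4,\Lambda\theta^2)$ and $(\theta/4,-\Lambda\theta^2)$. The unit discs centered at these vertices cover the rectangle, because
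\[
(C_1+1)^2\theta^2+\big(1-(\Lambda-C_1)\theta^2\big)^2\le1.
\]
The length grows by $O(\theta^3)$. By~\eqref{summable}, all the replacements together cost $O(1+w/R)$.

A point that is still uncovered either has $\varphi\notin(0,R-d)$, or meets a kink or $\{0\}\times[0,2]$ on its way to a level $t\notin[K,R-K]$. All such points lie within a bounded distance of $P$, $A$ or $B$. Moreover, our set has $O(1)$ components, each passing within a bounded distance of $A$. Adding segments of total length $O(1)$, we obtain an admissible set.
\end{proof}

\subsection{Technical results}\label{tech}

\begin{lemma}\label{triangle}
There is an increasing function $g$ on $[0,2]$ with $0\le g(l)\le l$ such that every triangle $T$ with sides $a\le b\le c$ and circumradius $\rho\le1$ satisfies
\[
\omega(T)\,\frac{|T|}{\rho}\le C\big(g(a)+g(b)-g(c)-|T|\big).
\]
\end{lemma}
\begin{proof}
We take a convex combination of
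\[
g_0(l):=\int_0^l\sqrt{1-x^2/4}\,dx\qquad\text{and}\qquad g_1(l):=l-\frac{l^3}{12}.
\]
Put $\sigma_j:=g_j(a)+g_j(b)-g_j(c)-|T|$. Let $\alpha\le\beta\le\gamma$ be the angles of $T$, let $y:=\cos\gamma$ and $y_+:=\max(y,0)$.

\medskip\noindent\emph{The function $g_0$.}
For $\lambda\ge\rho$, define $\sigma_0(\lambda)$ in the same way using $\int_0^l\sqrt{\lambda^2-x^2/4}\,dx$. Then $\sigma_0'(\lambda)=2\lambda(\bar a+\bar b-\bar c)$, where $\bar l:=\arcsin(l/2\lambda)$. We have $\cos\bar a\ge\cos\alpha$ and $\cos\bar b\ge\cos\beta$, so
\[
2\lambda\sin\bar c=a\cos\beta+b\cos\alpha\le2\lambda\sin(\bar a+\bar b).
\]
Hence $\bar c\le\bar a+\bar b$ and $\sigma_0'\ge0$. Since $2|T|=\rho^2(\sin2\alpha+\sin2\beta+\sin2\gamma)$, the value $\sigma_0(\rho)$ is $0$ for $\gamma\ge\pi/2$ and $\rho^2(\pi-2\gamma-\sin2\gamma)$ for $\gamma<\pi/2$. Therefore
\begin{equation}\label{s0}
\sigma_0\gtrsim\rho^2y_+^3 .
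\end{equation}

\noindent\emph{The function $g_1$.}
Put $q:=\sin\frac\gamma2$, $p:=\cos\frac{\beta-\alpha}2$, $t:=p-q=2\sin\frac\alpha2\sin\frac\beta2$ and $m:=q(p+q)\le2$. Then $t\le1/2$, $y=1-2q^2$, and
\[
u:=a+b-c=4\rho t\cos\tfrac\gamma2\le4t,\qquad |T|=\frac{abc}{4\rho}=\rho um .
\]
We also have $a^3+b^3-c^3=12\rho^2nu-3abc$, where
\[
n:=\frac{3(b-a)^2+(a+b+2c)^2}{48\rho^2}=q^2(1-p^2)+\frac{(1-q^2)(p+2q)^2}{3}.
\]
It follows that
\[
\sigma_1=u(1-\rho^2n)-(1-\rho)|T|=u\big[(1-\rho)^2+(2-m)\rho(1-\rho)+(1-n)\rho^2\big].
\]
Substituting $p=q+t$ gives
\[
1-n=y^2-2qty+\frac{(1-2y)t^2}{3}\ge y^2+\frac{t^2}3-2ty_+ .
\]
The quantity $u(t^2/6-2ty_+)$ is negative only if $t<12y_+$, and then it is $O(y_+^3)$. By~\eqref{s0}, there is a constant $C_0$ such that
\[
\sigma_1+C_0\sigma_0\ge u\big[(1-\rho)^2+(2-m)\rho(1-\rho)+\rho^2(y^2+t^2/6)\big].
\]

The bracket is $\gtrsim y^2+t^2$. It is also $\gtrsim1-\rho$. This is clear if $|y|\ge1/2$, and otherwise $q^2\le3/4$ and $2-m\ge1/3$. Next, $2-c\le2(1-\rho)+2y^2$. Finally $a^2\lesssim y^2+t^2$, since $a\lesssim t$ if $\beta\ge\pi/6$, and $|y|\ge1/2$ otherwise. Thus
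\[
\sigma_1+C_0\sigma_0\gtrsim u\,\omega(T)\ge\omega(T)\frac{|T|}{2\rho},
\]
and $g:=(g_1+C_0g_0)/(1+C_0)$ has the required properties.
\end{proof}

For the rest of this subsection, $M$ is a convex body and $\Sigma\subset M$ is a compact connected set of finite length with $\F_M(\Sigma)<1$. Put
\[
D:=2\len(\Sigma)+\pi-|M|\ge W(\Sigma),\qquad \Omega:=\overline{B_1(M)}.
\]

Let $\eta>0$. Choose a finite $\eta$-dense set $X_0\subset\Sigma$ which has a spanning tree with edges of length at most $\eta$ and total length at most $\len(\Sigma)$. To get one, join a finite $\eta$-dense set by a finite tree inside $\Sigma$, subdivide this tree, and pass to chords. Let $X_1$ divide $\partial\Omega$ into equal arcs of length at most $\eta$. Put $X:=X_0\cup X_1$ and $\Pi:=\conv X$, and fix a Delaunay triangulation of $X$.

We always take $\eta$ as small as needed, after all other parameters have been chosen. We regard $\omega$ and $\theta_T$ as functions on $\Pi$ that are constant on each triangle.

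\begin{proposition}\label{defect}
All triangles have $\rho(T)<1$, and
\[
\int_\Pi\omega\le\sum_T\omega(T)\frac{|T|}{\rho(T)}\lesssim D+1 .
\]
\end{proposition}
\begin{proof}
Every point of $\Omega$ is at distance less than $1$ from $\Sigma\cup\partial\Omega$. By compactness, the same holds for $X$ when $\eta$ is small. The curve $\partial\Omega$ is $C^1$, so non-consecutive points of $X_1$ are farther apart than any two consecutive ones. Also $1\le\dist(X_0,X_1)<2$. Hence (D3) applies, and $\rho(T)<1$.

For the same reasons, a minimum spanning tree of $X$ consists of all boundary edges but one, a minimum spanning tree of $X_0$, and one edge shorter than $2$. By (D1) it lies in the triangulation. Let $e_T$ be the length of the side assigned to $T$ in (D2). Since $g$ is increasing,
\[
\sum_T\big(g(a)+g(b)-g(c)\big)\le\sum_T\big(g(a)+g(b)+g(c)-2g(e_T)\big)\le2\big(\len(\Sigma)+2\big)+\Per\Omega .
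\]
Indeed, in the middle sum the interior edges outside the tree cancel. Now $\Per\Omega=\Per M+2\pi$, and $\sum_T|T|\ge|\Omega|-1=|M|+\Per M+\pi-1$. So
\[
\sum_T\big(g(a)+g(b)-g(c)-|T|\big)\le D+5,
\]
and Lemma~\ref{triangle} completes the proof.
\end{proof}

Call a smooth real or complex function $h$ on $\R$ \emph{antiperiodic} if $h(\theta+\pi)=-h(\theta)$. For such $h$ put
\[
\Phi_h(\theta):=h'(\theta)\,n-h(\theta)\,n^\perp,\qquad n=(\cos\theta,\sin\theta).
\]
This vector depends only on $\theta$ modulo $\pi$.

Let $0<|pq|\le2$. Take a unit circle through $p$ and $q$, with center $o$, and define
\[
F_h(p,q):=h(\arg(q-o))-h(\arg(p-o)).
\]
The other unit circle through $p,q$ has center $p+q-o$ and gives the same value, because $h$ is antiperiodic. On a triangle $T$ with vertices $P_1,P_2,P_3$ in counterclockwise order put
\[
V_h(x):=\frac1{2|T|}\sum_{j\bmod3}F_h(P_{j+1},P_{j+2})\,(x-P_j).
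\]
This is the Raviart--Thomas field whose outer normal component on each side $[P_jP_{j+1}]$ equals $F_h(P_j,P_{j+1})/|P_jP_{j+1}|$. Since $F_h(q,p)=-F_h(p,q)$, normal components are continuous across interior edges. So $\Div V_h$ is a function in the interior of $\Pi$.

\begin{lemma}\label{fields}
There are absolute constants $C$ and $k_0$ such that, with $\|h\|:=\|h\|_{C^{k_0}}$, the following statements hold.
\begin{enumerate}
\item $|V_h-\Phi_h(\theta_T)|\le C\|h\|\sqrt{\omega(T)}$ on $T$. In particular, $|V_h|\lesssim\|h\|$.
\item $\int_\Pi|\Div V_h|\le C\|h\|(D+1)$.
\item $V_h=0$ on $T$ if $h$ vanishes within distance $C\sqrt{\omega(T)}$ of $\theta_T$.
\item On a boundary edge with outer normal $e^{i\theta}$, the normal component of $V_h$ is $h'(\theta)+O(\eta\|h\|)$. It is zero if $h$ vanishes within distance $\eta$ of $\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put the origin at the circumcenter of $T$, and write $P_j=\rho z_j$ with $z_j=e^{i\theta_j}$. If $\omega=\omega(T)\le1$, then $\rho\ge1/2$, and up to order the triple $(z_1,z_2,z_3)$ is within $O(\sqrt\omega)$ of $(n,n,-n)$, where $n=\pm e^{i\theta_T}$.

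To prove items 1 and 2, first let $h=e^{ik\theta}$ with $k$ odd. Then
\[
F_{12}:=F_h(P_1,P_2)=2i\,e^{ik(\theta_1+\theta_2)/2}\,U\Big(\rho\sin\frac{\theta_2-\theta_1}2\Big),
\]
where $U$ is the odd polynomial with $U(\sin x)=\sin kx$. So $F_{12}$ is a polynomial in $\rho$ and a trigonometric polynomial in $\theta_1,\theta_2$. Its degrees are at most $|k|$, and it is bounded by $2$ for $0\le\rho\le1$. Put
\[
\Psi:=F_{23}+F_{31}+F_{12},\qquad G:=F_{23}z_1+F_{31}z_2+F_{12}z_3,
\]
where in $G$ the $z_j$ are regarded as vectors.

Both expressions are antisymmetric in $z_1,z_2,z_3$. Hence they are divisible by the signed area $\Delta$ of the triangle $z_1z_2z_3$, which is a constant multiple of $(z_1-z_2)(z_2-z_3)(z_3-z_1)/(z_1z_2z_3)$. Both vanish for $\rho=0$. The sum $\Psi$ also vanishes for $\rho=1$, because then one unit circle serves all three sides. Thus
\[
\Psi=\rho(1-\rho)\Delta\,\widetilde\Psi,\qquad G=\rho\Delta\,\widetilde G
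\]
with polynomials $\widetilde\Psi,\widetilde G$ of the same kind. By the inequalities of Markov and Bernstein, each differentiation multiplies the supremum by at most $Ck^2$. By the mean value theorem, so does each exact division by $\rho$, $1-\rho$ or $z_j-z_l$. So the $C^1$ norms of $\widetilde\Psi$ and $\widetilde G$ are bounded by a fixed power of $|k|$, times a constant. Summing the Fourier series, we obtain the same factorization for every $h$, with $C^1$ norms at most $C\|h\|$.

Since $|T|=\rho^2\Delta$, on $T$ we have
\[
V_h(x)=\frac12\Big((1-\rho)\widetilde\Psi\,\frac x\rho-\widetilde G\Big),\qquad \Div V_h=\frac{1-\rho}{\rho}\,\widetilde\Psi .
\]
Item 2 now follows from Proposition~\ref{defect}. As $|x|\le\rho$, item 1 follows once we know that $-\widetilde G/2=\Phi_h(\theta)$ at $\rho=1$ and $(z_1,z_2,z_3)=(n,n,-n)$, where $n=e^{i\theta}$. To see this, consider the triangle with vertices $-n,n,e^{i\delta}n$ and let $\delta\to0+$. On it $V_h=-\widetilde G/2$ is constant. The diameter gives $V_h\cdot(-n^\perp)=h(\theta)$, and the short side gives $V_h\cdot n\to h'(\theta)$.

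For item 3 we may assume that $\omega$ is small. Each side of $T$ is a chord of a unit circle whose center is within $\sqrt{1-\rho^2}\le\sqrt\omega$ of the circumcenter. So all arguments of $h$ in the three fluxes are within $O(\sqrt\omega)$ of $\theta_T$ modulo $\pi$.

Item 4 holds because the flux through a boundary edge of length $2\sin\delta$ equals $h(\theta+\delta)-h(\theta-\delta)$.
\end{proof}

\subsection{Other convex bodies}

\begin{proposition}\label{rigid}
Let $M$ be a convex body, and suppose that $L_M(r_j)-|M|/(2r_j)\to0$ for some sequence $r_j\to0$. Then $M$ is a disc or a stadium.
\end{proposition}
\begin{proof}
Take minimizers $\Sigma_j\subset M$ (Remark~\ref{inside}). Apply Subsection~\ref{tech} to $M/\lambda_j$ and $\Sigma_j/\lambda_j$, with $\lambda_j$ slightly greater than $r_j$ and with $\eta\to0$. If $\lambda_j$ is close enough to $r_j$, the corresponding numbers $D_j$ satisfy $\lambda_j(D_j+1)\to0$.

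Scale back. For a real antiperiodic $h$ we obtain uniformly bounded fields $V_h^j$ on convex polygons $\Pi_j\supset M$ that converge to $M$. By Lemma~\ref{fields} and Proposition~\ref{defect},
\[
\int_{\Pi_j}|\Div V_h^j|\lesssim\|h\|\lambda_j(D_j+1)\to0,\qquad\int_{\Pi_j}\omega\lesssim\lambda_j^2(D_j+1)\to0 .
\]
Along a subsequence, $V_h^j$ converges weakly$^*$ in $L^\infty(M)$ to a field $V_h$. Let $\theta$ be the angle of the outer normal to $\partial M$. The normals of converging convex curves converge almost everywhere. So the divergence theorem and item 4 of Lemma~\ref{fields} give
\[
\int_MV_h\cdot\nabla f=\int_{\partial M}f\,h'(\theta)\,d\len\qquad\text{for all } f\in C^1(\R^2).
\]
Hence $V_h=-\nabla^\perp u_h$ for a Lipschitz function $u_h$ on $M$. Its derivative along $\partial M$, traversed counterclockwise, is $h'(\theta)$.

Let $S$ be the image of the length measure on $\partial M$ under $\theta$. Taking $f=1$, we get $\int h'\,dS=0$. Every antiperiodic function is the derivative of an antiperiodic one, so $S$ is $\pi$-periodic.

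Now let $I$ and $J$ be closed intervals such that $I,J,I+\pi,J+\pi$ are disjoint and follow each other in this order on the circle. Let $h_1$ be supported in the interior of $I\cup(I+\pi)$, and $h_2$ in the interior of $J\cup(J+\pi)$. By item 3 of Lemma~\ref{fields}, one of the fields $V^j_{h_1},V^j_{h_2}$ vanishes on each triangle whose defect is below a fixed threshold. The other triangles have total area tending to $0$. So $V^j_{h_1}\wedge V^j_{h_2}\to0$ in $L^1$.

The fields are bounded and their divergences tend to $0$ in $L^1$. By interpolation, the divergences also tend to $0$ in $H^{-1}_{\rm loc}$. Under these conditions the div--curl lemma of Murat and Tartar~\cite{Mu} says that the wedge products converge in distributions to the wedge product of the weak limits. Thus $\nabla u_{h_1}\wedge\nabla u_{h_2}=0$, and
\[
0=\int_M\nabla u_{h_1}\wedge\nabla u_{h_2}=\int_{\partial M}u_{h_1}\,du_{h_2}.
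\]
Put $m_1:=\int_Ih_1'\,dS$ and $m_2:=\int_Jh_2'\,dS$. The function $u_{h_1}$ is constant on each of the boundary arcs with $\theta\in J$ and $\theta\in J+\pi$, and the first constant exceeds the second by $m_1$. On these arcs $u_{h_2}$ changes by $m_2$ and $-m_2$, and elsewhere it does not change. So the last integral equals $m_1m_2$.

We have shown that $m_1m_2=0$ for all such $I,J,h_1,h_2$. This means that the support of the distributional derivative of $S$ on $\R/\pi\Z$ has at most one point. Therefore $S=R\,d\theta+w(\delta_{\theta_0}+\delta_{\theta_0+\pi})$ for some $R,w\ge0$. The measure $S$ determines $M$ up to translation, so $M$ is the closed $R$-neighbourhood of a segment of length $w$.
\end{proof}

\section{Results for the disc}\label{disc}

Let $\Sigma$ be a minimizer for $M=\overline{B_R(0)}$, with $R/r$ large. By Remark~\ref{inside}, $\Sigma\subset M$. Choose the unit of length so that $r$ is slightly less than $1$. If $r$ is close enough to $1$, Proposition~\ref{upper} gives
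\[
W(\Sigma)\le D\lesssim1 .
\]
We use the triangulation of Subsection~\ref{tech}. For $z\in T$, let $\vartheta(z)\in[0,\pi/2]$ be the angle between the direction $\theta_T$ and the line through $0$ and $z$.

\begin{proposition}\label{align}
For every $\delta\in(0,1)$, the area of the set
\[
E_\delta:=\{z\in\Pi:\ |z|\ge\delta R,\ \max(\vartheta(z),\omega(z))\ge\delta\}
\]
is bounded by a constant depending only on $\delta$.
\end{proposition}
\begin{proof}
Constants in this proof may depend on $\delta$. The set $\{\omega\ge\delta\}$ has bounded area by Proposition~\ref{defect}, so it remains to deal with $\vartheta$.

\medskip\noindent\emph{Step 1. A mean square bound.}
Take $h=e^{3i\theta}$ and $f=\bar z^3$. A direct computation gives $\Phi_h(\theta)\cdot\nabla f=12i\,\bar z^2e^{2i\theta}$. By Lemma~\ref{fields},
\[
\int_\Pi V_h\cdot\nabla f=6\pi i(R+1)^4+O(R^3)=12i\int_\Pi|z|^2+O(R^3).
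\]
Replacing $V_h$ by $\Phi_h(\theta_T)$ changes the left-hand side by at most $CR^2\int_\Pi\sqrt\omega\lesssim R^3$. Taking imaginary parts, we obtain
\begin{equation}\label{meansq}
\int_\Pi|z|^2\sin^2\vartheta\lesssim R^3 .
\end{equation}

\noindent\emph{Step 2. An inequality for vector fields.}
Let $U_1,U_2$ be bounded fields on $\R^2$ with integrable divergences, vanishing outside a bounded set $Z$. Then
\begin{equation}\label{wedge}
\Big|\int U_1\wedge U_2\Big|\lesssim|Z|^{1/2}\big(\|U_1\|_\infty\|\Div U_2\|_1+\|U_2\|_\infty\|\Div U_1\|_1\big).
\end{equation}
Indeed, write $U_k=\nabla\alpha_k+\nabla^\perp\beta_k$. The function $\beta_k$ is a convolution of $U_k$ with a kernel of size $O(1/|z|)$, so $|\beta_k|\lesssim|Z|^{1/2}\|U_k\|_\infty$. Integration by parts gives $\int U_1\wedge U_2=\int(\beta_1\Div U_2-\beta_2\Div U_1)$.

\medskip\noindent\emph{Step 3. Iteration.}
Put $\mu:=\delta^2/100$. The annulus $\delta R\le|z|\le R+1$ is covered by a bounded number of discs $B_{\mu R}(z_0)$ with $|z_0|\ge\delta R$. Fix one of them and let $\theta_0:=\arg z_0$. In $B_{2\mu R}(z_0)$ the radial direction is within $\delta/10$ of $\theta_0$. Let $\|\theta-\theta_0\|$ denote distance modulo $\pi$. For $j\ge0$ put
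\[
\delta_j:=\frac{1+2^{-j}}4\,\delta,\qquad Q_j:=B_{(2-2^{-j})\mu R}(z_0),\qquad A_j:=\big|\{z\in\Pi\cap Q_j:\|\theta_T-\theta_0\|\ge\delta_j\}\big| .
\]
It suffices to bound $A_0$. By~\eqref{meansq}, $A_j\lesssim R$ uniformly in $j$.

Choose a smooth $\pi$-periodic function $\chi$ which equals $1$ where $\|\theta-\theta_0\|\ge\delta_j$, and $0$ where $\|\theta-\theta_0\|\le(\delta_j+\delta_{j+1})/2$. Put $h_1:=\chi\cos\theta$ and $h_2:=\chi\sin\theta$. Then
\[
\Phi_{h_1}\wedge\Phi_{h_2}=h_1h_2'-h_2h_1'=\chi^2 .
\]
Let $\zeta$ be a cutoff function equal to $1$ on $Q_j$ and to $0$ outside $Q_{j+1}$, with $|\nabla\zeta|\lesssim2^j/R$. Put $U_k:=\zeta V_{h_k}$ in $\Pi$ and $U_k:=0$ outside $\Pi$.

We write $\Lambda_j$ for quantities bounded by $C^{j+1}$. We can arrange that $\|h_k\|\le\Lambda_j$. By item 4 of Lemma~\ref{fields}, $U_k$ has no flux through $\partial\Pi$. By item 3, both $U_k$ and $\zeta\Phi_{h_k}(\theta_T)$ vanish outside the set
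\[
Z:=\{z\in\Pi\cap Q_{j+1}:\ \|\theta_T-\theta_0\|\ge\delta_{j+1}\ \text{ or }\ \omega\ge4^{-j}/C\}.
\]
By Proposition~\ref{defect}, $|Z|\le A_{j+1}+\Lambda_j$. Items 1 and 2 give
\[
\|U_k\|_\infty\le\Lambda_j,\qquad\|\Div U_k\|_1\le\Lambda_j(1+|Z|/R)\le\Lambda_j .
\]
Using item 1 again, then~\eqref{wedge} and the Cauchy--Schwarz inequality, we get
\[
A_j\le\int_\Pi\zeta^2\chi^2(\theta_T)\le\Big|\int U_1\wedge U_2\Big|+\Lambda_j\int_Z\sqrt\omega\le\Lambda_j|Z|^{1/2}.
\]
Thus $A_j+1\le C^{j+1}(A_{j+1}+1)^{1/2}$ for all $j$. Since $\sup_jA_j<\infty$, iterating this inequality gives $A_0+1\le C^{\sum_j(j+1)2^{-j}}=C^4$.
\end{proof}

\begin{lemma}\label{arcs}
Let $S$ be a finite tree with three branches at every branching point. Then $S$ contains at most $C(1+W(S))$ non-overlapping simple arcs which cover it up to a set of length at most $CW(S)$.
\end{lemma}
\begin{proof}
First consider a tripod $Y$ with three legs, not necessarily straight, of length $t$. Let $v_j(\theta)$ be the length of the projection of the $j$-th leg onto the direction $\theta$, counted with multiplicity. Then $\int_0^\pi v_j=2t$. Since $v_j$ is the restriction of a seminorm to the unit circle, $v_j(\theta)\ge\frac{2t}\pi|\cos(\theta-\theta_j)|$, where $\theta_j$ is its maximum point. The width of $Y$ in direction $\theta$ is at most $v_1+v_2+v_3-\min_jv_j$. By Cauchy's formula, $6t-\Per(\conv Y)\gtrsim t$. Also $|\conv Y|\le\pi t^2$. By item 3 of Lemma~\ref{waste}, there is an absolute constant $t_0\in(0,1)$ such that $W(Y)\gtrsim t$ for $t\le t_0$.

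Let $\mathcal B(x,t)$ denote the closed ball in the intrinsic metric of $S$. The \emph{depth} of a branch at $x$ is the largest intrinsic distance from $x$ to its points. For a branching point $x$, let $t(x)$ be the minimum of $t_0$ and the depths of the three branches. The ball $\mathcal B(x,t(x))$ contains a tripod with legs of length $t(x)$. Selecting greedily, we find disjoint balls $\mathcal B(x_j,t_j)$ in this family such that every ball of the family lies in some $\mathcal B(x_j,3t_j)$ with $t_j\ge t(x)$. By item 1 of Lemma~\ref{waste}, $\sum_j t_j\lesssim W(S)$.

Let $U:=\bigcup_j\mathcal B(x_j,4t_j)$, and let $U'$ be a component of $U$. Build $U'$ by attaching its balls one at a time. Each ball adds $O(t_j)$ to the area of the $1$-neighbourhood. So $|\overline{B_1(U')}|\le\pi+C\sum t_j$, and therefore $2\len(U')\le W(U')+C\sum t_j$, the sums being over the balls in $U'$. Summing over the components gives $\len(U)\lesssim W(S)$.

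At every branching point with $t(x)<t_0$, delete a branch of least depth. The deleted set lies in $U$. What remains is an intersection of subtrees, so it is a connected set $S'$. All branching points of $S'$ lie in $U_0:=\bigcup_{t_j=t_0}\mathcal B(x_j,3t_0)$. If $S'$ does not meet $U_0$, it has no branching points and we are done.

Otherwise every component of $S'\setminus U_0$ is an arc with an end in $U_0$. The components of length at most $t_0$ lie in $U$. Each longer one has a piece of length $t_0$ in $U$, so there are at most $\len(U)/t_0$ of them. These are the required arcs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
We may assume $\varepsilon\le1/100$. Let $\lambda:=r/(2k)$, where the large integer $k$ depends only on $\varepsilon$, and let $R$ be large in terms of $\varepsilon$. Here ``bounded'' means bounded in terms of $\varepsilon$, while the constants in $O(\cdot)$ are absolute. Let $E:=E_\delta$ with $\delta:=\min(\varepsilon/4,\lambda^2)$, and let $\eta\le\lambda^2$.

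By Lemma~\ref{arcs}, a bounded number of simple arcs cover $\Sigma$ up to bounded length. Let $\gamma\colon[0,l]\to\Sigma$ be one of them, parametrized by length. Call $s\in[\lambda,l-\lambda]$ \emph{good} if
\begin{enumerate}
\item[(a)] $|\gamma(s+\lambda)-\gamma(s-\lambda)|\ge2\lambda-4\lambda^2$, and
\item[(b)] either $|\gamma(s)|<\varepsilon R/2$, or the disc $B_{\lambda^2}(\gamma(s))$ is not contained in $E$.
\end{enumerate}

\noindent\emph{Step 1. Few parameters are not good.}
Suppose (a) fails, and consider the arc $\gamma([s-\lambda,s+\lambda])$. Its convex hull has perimeter at most $4\lambda-4\lambda^2$ and area at most $\pi\lambda^2$. So the arc has waste at least $(4-\pi)\lambda^2$. By item 1 of Lemma~\ref{waste}, any $2\lambda$-separated set of such parameters has bounded cardinality.

By Proposition~\ref{align}, the points $\gamma(s)$ for which (b) fails lie in a bounded number of discs of radius $2\lambda^2$. The corresponding arcs $\gamma([s-\lambda,s+\lambda])$ lie in the concentric unit discs. By item 2 of Lemma~\ref{waste}, a $2\lambda$-separated set of these parameters also has bounded cardinality.

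Thus $[0,l]$ is covered, up to bounded length, by a bounded number of closed intervals consisting of good parameters.

\medskip\noindent\emph{Step 2. The direction at a good parameter.}
Let $s$ be good, let $p:=\gamma(s)$, and suppose $|p|\ge\varepsilon R/2$. Put $v_\pm:=\gamma(s\pm\lambda)-p$. We claim that
\begin{equation}\label{chord}
\frac{v_+-v_-}{2\lambda}=\pm\tau(p)+O(\sqrt\lambda).
\end{equation}
By (b), there is a point $y\notin E$ with $|yp|<\lambda^2$. It lies in a triangle $T$ with $\omega(T)<\lambda^2$, and $\vartheta(y)<\lambda^2$. Let $o$ and $\rho$ be the circumcenter and circumradius of $T$. The open circumdisc contains no point of $X_0$, so $|qo|\ge\rho-\lambda^2$ for all $q\in\Sigma$. Also $|po|\le\rho+\lambda^2$.

The triangle $T$ lies within $O(\lambda)$ of the diameter with direction $\theta_T$. Hence the unit vector $n:=(p-o)/|po|$ equals $\pm p/|p|+O(\lambda)$. Expanding $|p+v_\pm-o|^2\ge(\rho-\lambda^2)^2$, we get $v_\pm\cdot n\ge-C\lambda^2$. By (a) and the parallelogram law, $|v_++v_-|\le4\lambda^{3/2}$. So $v_\pm\cdot n=O(\lambda^{3/2})$, and together with (a) this proves~\eqref{chord}.

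Consider an interval of good parameters on which $|\gamma|\ge\varepsilon R/2$. By continuity, the sign in~\eqref{chord} is constant on it. Reversing $\gamma$ if necessary, we make the sign positive. Adding $k$ consecutive chords gives
\[
\gamma(s+r)-\gamma(s)=r\,\tau(\gamma(s))+O\big(\sqrt\lambda+1/(\varepsilon R)\big).
\]
So the restriction of $\gamma$ to this interval is an $\varepsilon$-spiral. In particular, a step from $s$ to $s+r$ increases the polar angle by at least $r/(2|\gamma(s)|)$, and changes $\log|\gamma|$ by at most $2\varepsilon r/|\gamma(s)|$.

\medskip\noindent\emph{Step 3. Counting the spirals.}
Fix one of the intervals from Step 1. Consider its maximal subintervals on which $|\gamma|\ge\varepsilon R/2$ and which contain a point with $|\gamma|\ge\varepsilon R$. We claim that each of them contains an end of the interval, so that there are at most two.

Otherwise we have a simple arc in $\{|z|\ge\varepsilon R/2\}$ with both ends on the boundary circle. Along it the polar angle changes by at most $2\pi$. Indeed, if the change were larger, a lift of the arc to the universal cover (a half-plane) and its translate by $2\pi$ would have interlacing ends, and so would intersect. By Step 2, $\log|\gamma|$ then varies along the arc by at most $8\pi\varepsilon+O(1/(\varepsilon R))<\log2$. So the arc does not reach $|z|=\varepsilon R$, a contradiction. This proves the first statement of the theorem.

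Finally, let $\varepsilon=1/100$. By~\eqref{trivial} and item 2 of Lemma~\ref{waste}, $\len(\Sigma\setminus B_{\varepsilon R}(0))\ge R^2$ for large $R$. So one of the at most $N$ spirals has length at least $R^2/(2N)$. It lies in $M$, so each step of length $r$ increases its polar angle by at least $r/(2R)$. Hence it makes at least $R/(8\pi N)-1$ full turns.
\end{proof}

\end{document}
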